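# Scott sentences for polycyclic groups by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ho's theorem that every polycyclic group has a computable d-$\Sigma_2$ Scott sentence. The sentence is written down directly from any finite presentation. It works because an injective map from the finite group $G/G^m$ to itself is onto. The proof also covers polycyclic-by-finite groups, and the same formula handles all finitely generated metabelian groups. We also give a short proof of Ho's separation of d-$\Sigma_2$ from $\Delta_3$ for pseudo-Scott sentences.

## 1. Introduction

A *Scott sentence* for a countable group $G$ is a sentence of $\mathcal L_{\omega_1\omega}$ whose countable models are exactly the copies of $G$. A formula is *computable* if its infinite conjunctions and disjunctions are computably enumerable (c.e.). It is *d-$\Sigma_2$* if it is the conjunction of a $\Sigma_2$ formula and a $\Pi_2$ formula.

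A group is *polycyclic* if it is solvable and all its subgroups are finitely generated. It is *polycyclic-by-finite* if it has a polycyclic normal subgroup of finite index.

**Theorem 1.** *Every polycyclic-by-finite group, and in particular every polycyclic group, has a computable d-$\Sigma_2$ Scott sentence. The sentence can be computed from any finite presentation of the group.*

### Previous proofs

Knight and Saraph [KS] showed that every computable finitely generated group has a computable $\Sigma_3$ Scott sentence, and that d-$\Sigma_2$ suffices in the abelian case. In general $\Sigma_3$ cannot be improved [HH]. We know of two proofs that d-$\Sigma_2$ suffices for polycyclic groups.

- **Ho** [Ho, Section 2] builds a formula by induction on derived length. He splits each abelian factor into free and torsion parts and describes bases of the free part using determinants of integer matrices. He then relativizes formulas to the derived subgroup and to the abelianization, keeping track of their complexity. The solvability of the word problem is quoted.

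- **Paolini** [Pa] extends the result to polycyclic-by-finite groups. Using a criterion of Alvir, Knight and McCoy [AKM], he shows that a computable, finitely presented Hopfian group has such a sentence exactly when the automorphism orbit of a generating tuple is decidable. He then quotes a decidability theorem of Segal [Se]. As he notes, an algorithm deciding whether a tuple generates the group would also suffice.

### What is new

We use a single formula, which says of a tuple $\bar x$:

> The relators of $G$ hold, and a word in $\bar x$ is a product of $m$-th powers only if the same word in the generators of $G$ is.

This needs no induction on formulas, relativization, matrices or separate treatment of torsion. It also does not use the Hopf property or an algorithm for the word, generation or orbit problem. The one lemma needed is a classical fact of Mal'cev, which we prove in full. **Section 2 is the entire proof of Theorem 1.**

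The passage from a formula that forces generation to a Scott sentence is standard [Ho], and we include the argument. Searching through finite quotients is an idea of McKinsey [Mc] and Mal'cev [Ma]. The quotients $G/G^m$ are familiar from the first-order model theory of polycyclic groups; see, for example, [SW].

Sections 3 and 4 are supplements. Section 3 applies the same formula to all finitely generated metabelian groups, a result that appears to be new. Section 4 reproves the other principal result of [Ho], on pseudo-Scott sentences.

## 2. Proof of Theorem 1

For a group $K$ and $m\ge1$, let $K^m$ be the normal subgroup consisting of all finite products of $m$-th powers.

Let $G$ have a polycyclic normal subgroup $P$ of finite index. (For Ho's theorem, take $P=G$.) Each factor of the series $G\ge P\ge P'\ge P''\ge\dots\ge1$ is finite or finitely generated abelian. Hence *$G$ is finitely presented and all its subgroups are finitely generated*, since both properties pass to extensions. Also *$G/G^m$ is finite*, since a finitely generated abelian group of finite exponent is finite.

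**Lemma** (Mal'cev [Ma]). *For every subgroup $H\le G$, we have $\bigcap_{m\ge1}HG^m=H$.*

*Proof.* Let $g\notin H$. Ascending chains of subgroups of $G$ terminate, so there is a normal subgroup $N$ maximal subject to $g\notin HN$. It suffices to show that $G/N$ is finite, for then $G^m\le N$ with $m=|G/N|$. Passing to $G/N$, we may assume that $g\in HL$ for every normal subgroup $L\ne1$.

Suppose $G$ is infinite, and let $B$ be the last infinite term of the derived series of $P$. The $B$-conjugates of any $b\in B$ lie in the finite set $bB'$. So the centralizers in $B$ of the finitely many generators of $B$ have finite index in $B$. Their intersection, the centre $A$ of $B$, is therefore an infinite, finitely generated, abelian normal subgroup of $G$.

Each $A^m$ is thus nontrivial and normal in $G$, so $g\in HA^m$. Write $g=hc$ with $h\in H$ and $c\in A$. Then $c\in HA^m\cap A=(H\cap A)A^m$ for all $m$. In the finitely generated abelian group $A/(H\cap A)$, only the identity is an $m$-th power for all $m$. Hence $c\in H$ and $g\in H$, a contradiction. ∎

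**The formula.** Fix a finite presentation $G=\langle\bar a\mid R\rangle$. With $w$ ranging over group words, put
$$E=\{(m,w): m\ge1,\ w(\bar a)\notin G^m\}.$$
Since $G/G^m$ is finite, $(m,w)\in E$ if and only if some finite group $Q$ with $Q^m=1$ contains a tuple $\bar q$ that satisfies $R$ and has $w(\bar q)\ne1$. So $E$ is c.e., uniformly in the presentation. Thus
$$\varphi(\bar x):\qquad \bigwedge_{r\in R}r(\bar x)=1\ \wedge \bigwedge_{(m,w)\in E}\ \bigwedge_{k\ge1}\ \forall y_1\dots y_k\ \ w(\bar x)\ne y_1^m\cdots y_k^m$$
is a computable $\Pi_1$ formula. Clearly $G\models\varphi(\bar a)$.

Suppose a tuple $\bar b$ satisfies $\varphi$ in a group $K$. This says that $\bar a\mapsto\bar b$ extends to a homomorphism $f:G\to K$ for which every induced map $G/G^m\to K/K^m$ is injective. There are two consequences.

1. *The map $f$ is injective.* Its kernel lies in $\bigcap_m G^m$, which is trivial by the Lemma with $H=1$.

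2. *If $K=G$, then $f$ is surjective.* By the pigeonhole principle, each injection $G/G^m\to G/G^m$ is onto. So $f(G)G^m=G$ for all $m$, and the Lemma with $H=f(G)$ gives $f(G)=G$.

**The sentence.** Take the conjunction of the group axioms with
$$\exists\bar x\,\varphi(\bar x)\qquad\text{and}\qquad \forall\bar x\,\forall z\,\Big(\neg\varphi(\bar x)\vee\bigvee_w z=w(\bar x)\Big).$$
These two sentences are computable $\Sigma_2$ and computable $\Pi_2$ respectively, and they are obtained effectively from the presentation. The group $G$ satisfies the first with witness $\bar a$, and it satisfies the second by (2).

Conversely, let $K$ be any model, and choose $\bar b$ with $K\models\varphi(\bar b)$. By (1), $\bar a\mapsto\bar b$ embeds $G$ in $K$. By the second sentence, $\bar b$ generates $K$. Hence $K\cong G$. This proves Theorem 1. ∎

## 3. The same formula for metabelian groups

Ho [Ho, Section 3] gives separate formulas for $(\mathbb Z/d\mathbb Z)\wr\mathbb Z$, $\mathbb Z\wr\mathbb Z$ and $BS(1,n)$. These groups are all metabelian, and $\varphi$ treats them together. In this section only, we quote two theorems of P. Hall.

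- **(H1)** [H54] Every finitely generated metabelian group is the quotient of a free metabelian group of finite rank by the normal closure of a finite set.
- **(H2)** [H59] Every finitely generated metabelian group is residually finite.

**Theorem 2.** *Every finitely generated metabelian group $G$ has a computable d-$\Sigma_2$ Scott sentence.*

*Proof.* By (H1), $G=\langle\bar a\mid R\rangle$, where $R$ consists of a finite set $R_0$ together with all $[[u_1,u_2],[u_3,u_4]]$ for words $u_i$. A tuple in a finite group satisfies $R$ exactly when it satisfies $R_0$ and generates a metabelian subgroup. This is decidable. Each $G/G^m$ is finite, being finitely generated, solvable and of finite exponent. So $E$ is c.e. and $\varphi$ is computable $\Pi_1$, as before.

It remains to replace the two uses of the Lemma. The first, $\bigcap_mG^m=1$, follows from (H2). The second is that no proper subgroup $H$ satisfies $HG^m=G$ for all $m$. Every proper subgroup of $G$ lies in a maximal subgroup, and every subgroup of finite index contains some $G^m$. So it suffices to show that each maximal subgroup $M$ has finite index.

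We recall the standard argument. Factor out the largest normal subgroup of $G$ contained in $M$. Then $ML=G$ for every normal subgroup $L\ne1$. Take an abelian normal subgroup $A\ne1$. The subgroup $M\cap A$ is normal in $MA=G$, so it is trivial.

By (H2), some normal subgroup $N$ of finite index does not contain $A$. If $A\cap N\ne1$, then $M(A\cap N)=G$, which gives $A=(M\cap A)(A\cap N)\le N$, a contradiction. So $A\cap N=1$, and $[G:M]=|A|$ is finite. ∎

## 4. Pseudo-Scott sentences

A *pseudo-Scott sentence* for a computable group is a sentence whose computable models are exactly the computable copies of that group.

**Theorem 3** (Ho [Ho, Section 6]). *Some computable group has computable $\Sigma_3$ and computable $\Pi_3$ pseudo-Scott sentences, but no computable d-$\Sigma_2$ pseudo-Scott sentence.*

As in [KM] and [Ho], we invert a noncomputable c.e. set of primes and show that a d-$\Sigma_2$ sentence would enumerate its complement. The $\Sigma_3$ bound is from [KS], and the $\Pi_3$ sentence adapts Ho's. There are two simplifications. A union of a chain replaces the first-order theory and the lemmas that Ho imports from [KM]. A variant of Post's simple set [Po] replaces his priority construction.

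*Proof.* **The group.** List the primes as $p_0<p_1<\cdots$, and enumerate all c.e. sets of primes $W_0,W_1,\dots$ simultaneously. We build disjoint c.e. sets $X$ and $S$, acting at most once for each $e$. When $W_e$ is seen to contain two primes $\ge p_{3e}$ not yet in $X\cup S$, put one into $X$ and the other into $S$.

At most $2n$ of the first $3n$ primes are used, so infinitely many primes lie outside $X\cup S$. Any c.e. set containing infinitely many of these primes meets both $X$ and $S$. Therefore:

- **(a)** the set of primes outside $X$ is not c.e.;
- **(b)** if $W$ is a c.e. set of primes disjoint from $S$, then $W\setminus X$ is finite.

Let $G$ be the additive group of the ring $\mathbb Z[1/q:q\in X]$, and let $G_p=\bigcup_n p^{-n}G$ for each prime $p$. These are uniformly c.e. subgroups of $\mathbb Q$, so they have computable copies.

**A $\Sigma_3$ sentence.** Let $\theta$ be the computable $\Pi_2$ sentence saying that the group is torsion-free abelian, that any two elements are linearly dependent over $\mathbb Z$, and that the group is $p$-divisible for each $p\in X$. We use the following observation.

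> $(*)$ If $H\models\theta$ and some nonzero $g\in H$ is divisible by no prime outside $X$, then $H\cong G$.

Indeed, embed $H$ in $\mathbb Q$ with $g\mapsto1$. Then $G\subseteq H$ by divisibility. If $u/v\in H$ is in lowest terms, then $1/v\in H$ by Bézout's identity, so all prime factors of $v$ lie in $X$. Thus $H=G$.

Write $p\nmid g$ for $\forall y\,(py\ne g)$. Let $[p\in X]$ be the c.e. disjunction that lists $0\ne0$, and also lists $0=0$ if $p$ enters $X$. By $(*)$,
$$\theta\ \wedge\ \exists g\,\Big(g\ne0\wedge\bigwedge_p\big([p\in X]\vee p\nmid g\big)\Big)$$
is a computable $\Sigma_3$ Scott sentence for $G$.

**A $\Pi_3$ sentence.** The group $G$ satisfies the computable $\Pi_3$ sentence
$$\theta\ \wedge\ \bigwedge_p\big([p\in X]\vee\exists h\ p\nmid h\big)\ \wedge\ \exists g\,\Big(g\ne0\wedge\bigwedge_{p\in S}p\nmid g\Big),$$
with $g=h=1$. Let $H$ be a computable model, and let $g$ witness the last conjunct. The primes dividing $g$ form a c.e. set disjoint from $S$. By (b), only finitely many of them lie outside $X$.

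For each of these finitely many primes $p$, the middle conjunct says that $H$ is not $p$-divisible. Since $H$ is torsion-free of rank one, only finitely many powers of $p$ divide $g$. So there is a largest positive integer $n$ that divides $g$ and has no prime factor in $X$. Applying $(*)$ to $g/n$ gives $H\cong G$.

**No d-$\Sigma_2$ sentence.** Suppose $\alpha\wedge\beta$ is a pseudo-Scott sentence for $G$, with $\alpha$ computable $\Pi_2$ and $\beta$ computable $\Sigma_2$. Choose a disjunct $\exists\bar x\,\chi(\bar x)$ of $\beta$, with $\chi$ computable $\Pi_1$, and a tuple $\bar c$ such that $G\models\chi(\bar c)$.

If $p\in X$, then $G_p=G$, so $G_p\models\chi(\bar c)$.

If $p\notin X$, then $G_p\not\cong G$, since $G_p$ is $p$-divisible and $G$ is not. But $G_p$ is the union of a chain of copies of $G$, and $\Pi_2$ sentences are preserved under unions of chains. So $G_p\models\alpha$. As $G_p$ has a computable copy, it must fail $\beta$. Hence $G_p\models\neg\chi(\bar c)$.

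Thus $p\notin X$ if and only if $G_p\models\neg\chi(\bar c)$. This condition is c.e. in $p$: search for a universal conjunct of $\chi$ and a counterexample to it in $G_p$. This contradicts (a). ∎

## References

[AKM] R. Alvir, J. F. Knight and C. McCoy, *Complexity of Scott sentences*, Fund. Math. 251 (2020); arXiv:1807.02715.

[H54] P. Hall, *Finiteness conditions for soluble groups*, Proc. London Math. Soc. (3) 4 (1954), 419–436.

[H59] P. Hall, *On the finiteness of certain soluble groups*, Proc. London Math. Soc. (3) 9 (1959), 595–622.

[HH] M. Harrison-Trainor and M.-C. Ho, *On optimal Scott sentences of finitely generated algebraic structures*, Proc. Amer. Math. Soc. 146 (2018); arXiv:1702.06448.

[Ho] M.-C. Ho, *Describing groups*, Proc. Amer. Math. Soc. 145 (2017), 2223–2239; arXiv:1512.03729.

[KM] J. F. Knight and C. McCoy, *Index sets and Scott sentences*, Arch. Math. Logic 53 (2014), 519–524.

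[KS] J. F. Knight and V. Saraph, *Scott sentences for certain groups*, Arch. Math. Logic 57 (2018); arXiv:1606.06353.

[Ma] A. I. Mal'cev, *On homomorphisms onto finite groups*, Ivanov. Gos. Ped. Inst. Uchen. Zap. 18 (1958), 49–60.

[Mc] J. C. C. McKinsey, *The decision problem for some classes of sentences without quantifiers*, J. Symbolic Logic 8 (1943), 61–76.

[Pa] G. Paolini, *Computable Scott sentences and the weak Whitehead problem for finitely presented groups*, arXiv:2401.00079.

[Po] E. L. Post, *Recursively enumerable sets of positive integers and their decision problems*, Bull. Amer. Math. Soc. 50 (1944), 284–316.

[Se] D. Segal, *Decidable properties of polycyclic groups*, Proc. London Math. Soc. (3) 61 (1990), 497–528.

[SW] G. Sabbagh and J. S. Wilson, *Polycyclic groups, finite images, and elementary equivalence*, Arch. Math. (Basel) 57 (1991), 221–227.
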